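\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thrm}{Theorem}[section]
\newtheorem*{thrm*}{Theorem}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
We classify the two-sided minimal hypersurfaces of Morse index one in products of round spheres of arbitrary radii, for two factors of dimension at least five and for any number of factors of dimension at least thirty. Each of them is the product of an equator with the remaining factors.
\end{abstract}

\title[Index one minimal hypersurfaces in products of spheres]
{The minimal hypersurfaces of index one in products of round spheres}
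\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In this note we find the minimal hypersurfaces of Morse index one in a product of round spheres, under a lower bound on the dimensions of the factors and with no condition on their radii. In positive Ricci curvature a closed two-sided minimal hypersurface is never stable, so one is the lowest possible index. It is also the index produced by one-parameter min-max theory. Our starting point is the center of mass normalization of Szeg\"o \cite{Sz} and Hersch \cite{He}, see also Li and Yau \cite{LY}, which allows us to use the coordinate functions of each factor in the second variation.

These test functions give an upper bound for the $L^2$ norm of the second fundamental form, which in general does not force it to vanish. We complement it with a lower bound that comes from the Codazzi equation and holds on every closed minimal hypersurface. The two bounds differ exactly by the variances of the functions describing the position of the normal relative to the factors. A second use of the index assumption, this time as a Poincar\'e inequality, controls the variances. The dimensions of the factors matter in this last step.

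Let
\[
M=S^{m_1}\times\dots\times S^{m_r},\qquad r\geq 2,\quad m_i\geq 2,
\]
where the $i$-th factor has constant curvature $a_i>0$, and hence Ricci curvature $\Lambda_i=(m_i-1)a_i$. Let $\Sigma$ be a two-sided minimal hypersurface of $M$, of dimension $n$, with unit normal $N$ and shape operator $A$. The second variation of area is
\begin{equation}\label{e:Q}
Q(f)=\int_\Sigma \bigl(|\nabla f|^2-\mu f^2\bigr),\qquad \mu=|A|^2+Ric(N,N).
\end{equation}
The \emph{index} of $\Sigma$ is the largest dimension of a subspace of $C_c^\infty(\Sigma)$ on which $Q$ is negative definite. The obvious candidates for index one are the totally geodesic hypersurfaces
\[
\Sigma_i=S^{m_1}\times\dots\times S^{m_i-1}\times\dots\times S^{m_r},
\]
obtained by replacing the $i$-th factor with an equator. The problem is whether there are others.

In a single sphere there are none, by Simons \cite{Si}. The model for later work is the following result.

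\begin{thrm*}[do Carmo, Ritor\'e and Ros \cite{CRR}]
A closed two-sided minimal hypersurface of index one in the real projective space is a totally geodesic sphere or the quotient of a minimal Clifford hypersurface.
\end{thrm*}

For the Euclidean counterpart, which characterizes the catenoid, see Chodosh and Gianocca \cite{CG}. In a product of two spheres, Torralbo and Urbano \cite{TU} determined the stable compact minimal submanifolds. Ambrozio, Carlotto and Sharp \cite{ACS} and Mendes and Radeschi \cite{MR} bounded the index of a minimal hypersurface from below in terms of its first Betti number. The work closest to ours is that of H.~Chen \cite{Ch}, on index one hypersurfaces in a product of two spheres under conditions on the radii. We have not been able to compare its hypotheses with ours in detail.

The question has an easy range, for which we claim no novelty. Call the $i$-th factor \emph{dominant} if
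\begin{equation}\label{e:dominant}
m_ia_i\leq \Lambda_j\qquad\text{for all } j\neq i.
\end{equation}
In this case the coordinate functions of that factor suffice, see Lemma \ref{l:dominant}. There is no dominant factor in $S^m\times S^m$ with equal radii, nor in any Einstein product, where all of the $\Sigma_i$ have index one. To our knowledge, no classification was available in the absence of a dominant factor. Our main result is the following.

\begin{thrm}\label{t:main}
Suppose that one of the following holds:
\begin{enumerate}[a)]
\item $r=2$ and $m_1,m_2\geq 5$, the radii being arbitrary;
\item $m_i\geq 30$ for all $i$, the number of factors and the radii being arbitrary;
\item $r=2$, $a_1=a_2$ and $(m_1,m_2)\neq(2,2)$.
\end{enumerate}
Then a two-sided minimal hypersurface of $M$ has index one if and only if it is congruent to $\Sigma_i$ for some $i$ such that
\begin{equation}\label{e:index one}
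(m_i-1)a_i\leq m_ja_j\qquad \text{for all } j\neq i.
\end{equation}
\end{thrm}

\begin{rmrk}\label{r:range}
The proof gives the same conclusion whenever there is a dominant factor, and whenever $r=2$, $m_1\geq m_2\geq 3$ and
\begin{equation}\label{e:dims}
(m_2-1)(m_1+m_2-1)\geq 4(m_1-1).
\end{equation}
We do not settle the remaining low-dimensional cases, among them $S^2\times S^2$ with equal radii, and the number $30$ is not optimal. Some restriction on the dimensions is necessary: Schwarz's P surface has index one in $S^1\times S^1\times S^1$, see Ross \cite{Ro}.
\end{rmrk}

Since min-max hypersurfaces can be singular in these dimensions, we allow a small singular set.

\begin{conv}\label{conv}
Throughout the paper:
\begin{itemize}
\item a minimal hypersurface is either closed and immersed, or the regular part of a stationary integral varifold whose singular set has zero $(n-2)$-dimensional Hausdorff measure;
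\item $p_i=m_i-1$, $\ p=\min_i p_i$ and $\lambda=\min_i\Lambda_i$;
\item a bar denotes the average over $\Sigma$, and norms of endomorphisms are Hilbert--Schmidt norms;
\item for a vector valued function $f$, $Q(f)$ is the sum of the values of $Q$ on its components.
\end{itemize}
\end{conv}

\section{The structure equations and the model hypersurfaces}

This section collects the identities valid on every two-sided minimal hypersurface of $M$, and computes the index of the $\Sigma_i$.

Let $\nabla^M$ be the Levi-Civita connection of $M$ and $Av=\nabla^M_vN$. We extend $A$ to a symmetric endomorphism of $TM$ along $\Sigma$ by $AN=0$. Let $P_i$ and $\Pi$ be the orthogonal projections onto the tangent spaces of the $i$-th factor and of $\Sigma$, respectively. Put
\[
N_i=P_iN,\quad s_i=|N_i|^2,\quad X_i=\Pi N_i=N_i-s_iN,\quad T_i=\Pi P_i|_{T\Sigma},\quad \sigma_i=\tr(P_iA).
\]
Thus $\sum_i s_i=1$, $AX_i=AN_i$, $\ip{X_i}{X_j}=s_i\delta_{ij}-s_is_j$ and
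\[
\mu=|A|^2+\sum_i\Lambda_is_i\geq\lambda .
\]
As the $P_i$ are parallel, for tangent vectors $v,w$ we have
\begin{equation}\label{e:derivatives}
\nabla s_i=2AN_i,\qquad \nabla_vX_i=(T_i-s_i)Av,\qquad (\nabla_vT_i)w=-\ip{Av}{w}X_i-\ip{X_i}{w}Av .
\end{equation}
In particular, $\dv X_i=\sigma_i$. For two factors these are the equations of the product angle function, cf.\ \cite[Lemma 1]{U}.

Let $x_i$ be the projection onto the $i$-th factor, rescaled to take values in the unit sphere of $\mathbb{R}^{m_i+1}$. Its Hessian on $M$ is $-a_i\ip{P_i\,\cdot}{\cdot}\,x_i$. Since $\Sigma$ is minimal, on $\Sigma$ we have
\begin{equation}\label{e:harmonic}
|dx_i|^2=\varrho_i,\qquad \triangle x_i=-\varrho_i x_i,\qquad \varrho_i\overset{def}{=}a_i(m_i-s_i).
\end{equation}

The Codazzi equation enters through the next divergence formula.

\begin{lemma}\label{l:div}
The tangent vector fields $W_{ij}=\sigma_jX_i-T_jAX_i$ satisfy
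\begin{equation}\label{e:div}
\dv W_{ij}=\sigma_i\sigma_j-\ip{AN_i}{AN_j}-|P_iAP_j|^2+s_i|P_jA|^2-\Lambda_js_j(\delta_{ij}-s_i).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varepsilon$ run over an orthonormal basis of $T\Sigma$. From \eqref{e:derivatives} and $\tr A=0$ we find
\begin{align*}
\dv(\sigma_jX_i)&=\sigma_i\sigma_j-2\ip{AN_i}{AN_j}+\sum_\varepsilon\ip{(\nabla_{X_i}A)\varepsilon}{T_j\varepsilon},\\
\dv(T_jAX_i)&=-\ip{AN_i}{AN_j}+|P_iAP_j|^2-s_i|P_jA|^2+\sum_\varepsilon\ip{(\nabla_\varepsilon A)X_i}{T_j\varepsilon}.
\end{align*}
By the Codazzi equation, the difference of the two sums over $\varepsilon$ is $\sum_\varepsilon\ip{R(X_i,\varepsilon)N}{P_j\varepsilon}$, where $R$ is the curvature tensor of $M$. Here
\[
P_jR(X_i,\varepsilon)N=a_j\bigl(\ip{\varepsilon}{N_j}P_jX_i-\ip{X_i}{N_j}P_j\varepsilon\bigr),\qquad P_jX_i=(\delta_{ij}-s_i)N_j .
\]
Since $\sum_\varepsilon\ip{\varepsilon}{N_j}^2=s_j(1-s_j)$ and $\sum_\varepsilon|P_j\varepsilon|^2=m_j-s_j$, this difference equals
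\[
a_j(\delta_{ij}-s_i)\bigl(s_j(1-s_j)-s_j(m_j-s_j)\bigr)=-\Lambda_js_j(\delta_{ij}-s_i).\qedhere
\]
\end{proof}

We define the smooth functions
\begin{equation}\label{e:d}
d_i=|P_iA|^2-a_is_i(1-s_i)-\frac1{p_i}\dv W_{ii},\qquad \D=\sum_i d_i .
\end{equation}
By \eqref{e:div} the curvature terms cancel, so $d_i$ is quadratic in $A$. We shall see that it is a sum of squares.

At a given point choose unit vectors $e_i$ tangent to the $i$-th factor with $N_i=\sqrt{s_i}\,e_i$, the choice being arbitrary if $s_i=0$. Let $V_i$ be the orthogonal complement of $e_i$ in the tangent space of that factor. It has dimension $p_i$ and is tangent to $\Sigma$. Denoting by $P_{V_i}$ the projection onto it, set
\begin{equation}\label{e:pieces}
k_i=\frac{\tr(P_{V_i}A)}{p_i},\qquad f_i=\ip{Ae_i}{e_i},\qquad w_i=Ae_i-k_i\Pi e_i,\qquad B_i=P_{V_i}A-k_iP_{V_i}.
\end{equation}

\begin{lemma}\label{l:squares}
At every point, $d_i\geq|w_i|^2+(1-1/p_i)|B_i|^2$.
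\end{lemma}

\begin{proof}
We have $\sigma_i=p_ik_i+f_i$, $\ |AN_i|^2=s_i|Ae_i|^2$ and
\[
|P_iA|^2=p_ik_i^2+|B_i|^2+|Ae_i|^2,\qquad |P_iAP_i|^2\geq p_ik_i^2+f_i^2 .
\]
Therefore
\[
\sigma_i^2-|AN_i|^2-|P_iAP_i|^2+s_i|P_iA|^2\leq p_i(p_i-1+s_i)k_i^2+2p_ik_if_i+s_i|B_i|^2 .
\]
By \eqref{e:div} and \eqref{e:d} it follows that
\[
d_i\geq (1-s_i)k_i^2-2k_if_i+|Ae_i|^2+(1-s_i/p_i)|B_i|^2 .
\]
The first three terms add up to $|w_i|^2$, because $|\Pi e_i|^2=1-s_i$.
\end{proof}

Next we record the analytic consequences of the index assumption. In the singular case they rest on the usual cut-off argument, cf.\ \cite{MoR}.

\begin{lemma}\label{l:analysis}
If $\Sigma$ has index one, then it is connected, $|A|\in L^2(\Sigma)$, and the following hold.
\begin{enumerate}[i)]
\item If $W$ is a smooth tangent vector field with $|W|\in L^2$ and $\dv W\in L^1$, then $\int_\Sigma\dv W=0$.
\item If $f$ is smooth and bounded, $|\nabla f|\in L^2$ and $\int_\Sigma\mu f=0$, then $Q(f)\geq0$.
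\end{enumerate}
\end{lemma}

\begin{proof}
There are compactly supported Lipschitz functions $0\leq\eta_\nu\leq1$ on $\Sigma$, equal to $1$ on any given compact set for large $\nu$, with $\int|\nabla\eta_\nu|^2\to0$. In the closed case take $\eta_\nu=1$. Otherwise cover the singular set by finitely many balls whose radii $\rho_l<1/\nu$ satisfy $\sum\rho_l^{n-2}<1/\nu$. Take the minimum of the standard cut-off functions of these balls, and use the area bound given by the monotonicity formula.

Since $\mu\geq\lambda>0$, the functions $\eta_\nu$ show that each component of $\Sigma$ is unstable. Hence there is only one. Choose $g\in C_c^\infty(\Sigma)$ with $Q(g)<0$. The form $Q$ is non-negative on the $Q$-orthogonal complement of $g$, so $Q(\eta_\nu)\geq Q(\eta_\nu,g)^2/Q(g)$. The right-hand side does not depend on $\nu$ for large $\nu$. Thus $\int\mu\eta_\nu^2$ is bounded, and $\mu\in L^1$.

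Part i) follows from $|\int\eta_\nu\dv W|\leq\|\nabla\eta_\nu\|_2\|W\|_2$. If $f$ is smooth and bounded with $|\nabla f|\in L^2$, then $Q(\eta_\nu f)\to Q(f)$. So $Q$ has index one on the space of such functions too. Since $Q(1)<0$ and $Q(f,1)=-\int\mu f$, part ii) follows.
\end{proof}

In particular, when $\Sigma$ has index one, \eqref{e:d} integrates to
\begin{equation}\label{e:lower}
\overline{|P_iA|^2}=a_i\,\overline{s_i(1-s_i)}+\overline{d_i},\qquad
\overline{|A|^2}=\sum_ia_i\,\overline{s_i(1-s_i)}+\overline{\D}.
\end{equation}
This is the lower bound mentioned in the Introduction. We end the section with the totally geodesic case.

\begin{lemma}\label{l:models}
The hypersurface $\Sigma_i$ has index one if and only if \eqref{e:index one} holds. Every totally geodesic two-sided hypersurface of index one is congruent to some $\Sigma_i$.
\end{lemma}

\begin{proof}
On $\Sigma_i$ we have $\mu=p_ia_i$, while the first non-zero eigenvalue of the laplacian is the least of the numbers $p_ia_i$ and $m_ja_j$, $j\neq i$. This gives the first claim.

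If $A=0$, then \eqref{e:div} shows that $s_i(1-s_i)=0$ for all $i$. By connectedness, $N=N_i$ for a fixed $i$. Regarded as a vector of $\mathbb{R}^{m_i+1}$, $N$ has zero derivative along $\Sigma$ and is orthogonal to $x_i$. So, after a rotation, $\Sigma$ maps into $\Sigma_i$ by a local isometry.

In the varifold case, $\Sigma$ is open and closed in the complement of the singular set in $\Sigma_i$. This complement is connected and dense, so the closure of $\Sigma$ is $\Sigma_i$. In the closed case, $\Sigma$ covers $\Sigma_i$. A non-trivial covering requires $m_i=2$ and unwraps the circle factor $d\geq2$ times. Then $a_i/d^2<\mu$ is a non-zero eigenvalue of the laplacian, and the index exceeds one.
\end{proof}

\section{The hypersurfaces of index one}

From now on $\Sigma$ has index one. By Lemma \ref{l:models}, we have to prove that $A=0$.

We begin with the upper bound. The fact behind it, that conformal transformations of the target sphere do not increase the energy of a harmonic map with non-negative stress-energy tensor, is due to El Soufi \cite{E}. We include the short computation.

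\begin{lemma}\label{l:hersch}
If $m_i\geq3$, then $\overline{\mu}\leq\Lambda_i+a_i(1-\overline{s_i})$.
\end{lemma}

\begin{proof}
The differential of $x_i|_\Sigma$ has rank at least $m_i-1$ everywhere. Hence the push-forward by $x_i$ of the finite measure $\mu\,dvol$ has no atoms. By Hersch's lemma \cite{He}, \cite{LY}, there is then a conformal transformation $\psi$ of the unit sphere with $\int_\Sigma\mu\,\psi\circ x_i=0$. Its conformal factor at $x$ is $\sqrt{1-|c|^2}/(1+c\cdot x)$ for some $c\in\mathbb{R}^{m_i+1}$ with $|c|<1$.

Put $u=c\cdot x_i$. Applying Lemma \ref{l:analysis} ii) to the components of $\psi\circ x_i$ and summing, we obtain
\begin{equation}\label{e:tested}
\int_\Sigma\mu\leq\int_\Sigma\varrho_i\,\frac{1-|c|^2}{(1+u)^2}.
\end{equation}
By \eqref{e:harmonic}, $\triangle u=-\varrho_iu$, which gives
\[
\varrho_i\Bigl(\frac{1-|c|^2}{(1+u)^2}-1\Bigr)=2\triangle\log(1+u)+\frac{2|\nabla u|^2-\varrho_i(|c|^2-u^2)}{(1+u)^2}.
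\]
The last term is non-positive, since $|\nabla u|^2\leq a_i(|c|^2-u^2)$ and $\varrho_i\geq2a_i$. Thus the right-hand side of \eqref{e:tested} is at most $\int_\Sigma\varrho_i$. Finally, $\varrho_i=\Lambda_i+a_i(1-s_i)$.
\end{proof}

With a dominant factor it is enough to center the coordinates by a translation, and this works for two-spheres as well.

\begin{lemma}\label{l:dominant}
If there is a dominant factor, then $A=0$.
\end{lemma}

\begin{proof}
If \eqref{e:dominant} holds, then $Ric(N,N)\geq\Lambda_is_i+m_ia_i(1-s_i)=\varrho_i$. Hence $U=\mu-\varrho_i\geq|A|^2$. By \eqref{e:harmonic} we have $\int\varrho_ix_i=0$, so $|\int\mu x_i|=|\int Ux_i|\leq\int U$. With $c=\int\mu x_i/\int\mu$, Lemma \ref{l:analysis} ii) yields
\[
0\leq Q(x_i-c)=-\int U+\frac{|\int\mu x_i|^2}{\int\mu}\leq-\Bigl(1-\frac{\int U}{\int\mu}\Bigr)\int U .
\]
As $\int U<\int\mu$, we conclude that $U=0$.
\end{proof}

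In the next step we compare the two bounds.

\begin{lemma}\label{l:compare}
Suppose that all $m_i\geq3$, and let $I=\{i:\Lambda_i<\overline\mu\}$. Then
\begin{equation}\label{e:compare}
\overline{\D}\leq\frac4\lambda\sum_{i\in I}a_i\,\overline{|AN_i|^2},\qquad\text{and}\qquad \frac{a_i}{\lambda}\leq\frac{p+1}{p^2}\quad\text{for } i\in I.
\end{equation}
\end{lemma}

\begin{proof}
Since $\sum_i\overline{s_i}=1$, we have $\overline{|A|^2}=\sum_i\overline{s_i}\,(\overline\mu-\Lambda_i)$. Then \eqref{e:lower} becomes
\[
\overline{\D}=\sum_i\Bigl[\overline{s_i}\,(\overline\mu-\Lambda_i)-a_i\,\overline{s_i(1-s_i)}\Bigr].
\]
The terms with $i\notin I$ are non-positive. By Lemma \ref{l:hersch}, the $i$-th term is at most
\[
a_i\,\overline{s_i}\,(1-\overline{s_i})-a_i\,\overline{s_i(1-s_i)}=a_i\,\overline{(s_i-\overline{s_i})^2}.
\]
Let $c_i$ be the constant with $\int\mu(s_i-c_i)=0$. Lemma \ref{l:analysis} ii) and \eqref{e:derivatives} give
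\[
\lambda\,\overline{(s_i-\overline{s_i})^2}\leq\overline{\mu(s_i-c_i)^2}\leq\overline{|\nabla s_i|^2}=4\,\overline{|AN_i|^2},
\]
which proves the first inequality.

For the second, choose $j$ with $\Lambda_j=\lambda$. Lemma \ref{l:hersch} gives $\overline\mu\leq\lambda+a_j\leq\lambda(1+1/p)$, while $a_i<\overline\mu/p$ for $i\in I$.
\end{proof}

It remains to bound $\overline\D$ from below by a large enough multiple of $\sum_i\overline{|AN_i|^2}$. For two factors, minimality provides such a bound pointwise.

\begin{lemma}\label{l:two}
Let $r=2$, $m_1\geq m_2\geq3$, and assume \eqref{e:dims}. If there is no dominant factor, then $\D=0$ and $AN_1=AN_2=0$.
\end{lemma}

\begin{proof}
Write $s=s_1$, $t=s_2$, and note that $n=p_1+p_2+1$. The unit vector $e=\sqrt t\,e_1-\sqrt s\,e_2$ is tangent to $\Sigma$, and
\[
\Pi e_1=\sqrt t\,e,\qquad \Pi e_2=-\sqrt s\,e,\qquad AN_1=-AN_2=\sqrt{st}\,Ae .
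\]
Let $Ae=\alpha e+\beta$ with $\beta\in V_1\oplus V_2$. Then $|B_1|^2+|B_2|^2\geq|\beta|^2$, and Lemma \ref{l:squares} gives
\[
\D\geq t(k_1-\alpha)^2+s(k_2-\alpha)^2+\tfrac32|\beta|^2 .
\]
The condition $\tr A=0$ reads $-n\alpha=p_1(k_1-\alpha)+p_2(k_2-\alpha)$. Hence, by the Cauchy--Schwarz inequality,
\[
n^2st\,\alpha^2\leq(p_1^2s+p_2^2t)\bigl(t(k_1-\alpha)^2+s(k_2-\alpha)^2\bigr).
\]
Using $p_1\geq p_2$ and $st\leq1/4$, we arrive at
\begin{equation}\label{e:two lower}
\D\geq\kappa\,|AN_1|^2,\qquad \kappa=\min\{n^2/p_1^2,\ 6\}.
\end{equation}

Let $\{i,j\}=\{1,2\}$ with $\Lambda_j=\lambda$. Since the $j$-th factor is not dominant, $p_ia_i<m_ja_j$. Therefore
\[
\frac{4(a_1+a_2)}{\lambda}<\frac4{p_j}+\frac{4m_j}{p_1p_2}=\frac{4n}{p_1p_2}\leq\kappa .
\]
The last inequality holds because $4n/(p_1p_2)\leq5$ for $p_1,p_2\geq2$, and because \eqref{e:dims} says that $4p_1\leq np_2$. Now \eqref{e:compare} and \eqref{e:two lower} force $AN_1=0$, and then $\overline\D=0$. Since $\D\geq0$, the claim follows.
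\end{proof}

For three or more factors no pointwise bound like \eqref{e:two lower} holds for a general trace-free $A$. The trace can be absorbed by a factor with $s_i=0$ at no cost in $\D$. We shall use instead the identities \eqref{e:div} with $i\neq j$. They show that, up to small errors, the partial traces $\sigma_i$ and $\sigma_j$ are negatively correlated.

\begin{lemma}\label{l:many}
If all $m_i\geq30$, then $\D=0$ and $AN_i=0$ for every $i$.
\end{lemma}

\begin{proof}
Introduce the smooth functions
\[
\gamma_i=\frac{\sigma_i}{p_i},\qquad G=\sum_i|AN_i|^2,\qquad K=\sum_is_i(1-s_i)\gamma_i^2=\sum_i|\gamma_iX_i|^2 .
\]
Below, $\sum_{i\neq j}$ is taken over ordered pairs. We shall use repeatedly that $\sum_{i,j}|P_jAN_i|^2=G$.

\emph{Step 1: two pointwise estimates.} Since $k_i=\gamma_i-f_i/p_i$, the definitions \eqref{e:pieces} give
\begin{equation}\label{e:AN}
AN_i=\gamma_iX_i-\frac{f_i}{p_i}X_i+\sqrt{s_i}\,w_i .
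\end{equation}
We have $\sum s_if_i^2\leq G$, and $\sum|w_i|^2\leq\D$ by Lemma \ref{l:squares}. The triangle inequality in $\ell^2$ applied to \eqref{e:AN} yields
\begin{equation}\label{e:step1a}
\sqrt G\leq\sqrt K+\sqrt\D+\sqrt G/p .
\end{equation}
Next we sum \eqref{e:AN} over $i$. The left-hand side becomes $AN=0$. For any numbers $c_i$,
\[
\Bigl|\sum_i c_iX_i\Bigr|^2=\sum_i s_ic_i^2-\Bigl(\sum_i s_ic_i\Bigr)^2\leq\sum_i s_ic_i^2 ,
\]
and $|\sum\sqrt{s_i}\,w_i|\leq\sqrt\D$. Consequently,
\begin{equation}\label{e:step1b}
K-\sum_{i\neq j}s_is_j\gamma_i\gamma_j=\Bigl|\sum_i\gamma_iX_i\Bigr|^2\leq\bigl(\sqrt\D+\sqrt G/p\bigr)^2 .
\end{equation}

\emph{Step 2: the mixed terms.} Consider the vector field
\[
W=\sum_{i\neq j}\frac{s_is_j}{p_ip_j}\,W_{ij}.
\]
For $i\neq j$ the last two terms of \eqref{e:div} are non-negative. Dropping them, and using $\nabla(s_is_j)=2(s_jAN_i+s_iAN_j)$, we get
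\[
\sum_{i\neq j}s_is_j\gamma_i\gamma_j\leq\dv W+J_1+J_2+J_3+J_4,
\]
where
\begin{align*}
J_1&=\sum_{i\neq j}\frac{s_is_j}{p_ip_j}\ip{AN_i}{AN_j},&
J_3&=\sum_{i\neq j}\frac{2}{p_ip_j}\ip{s_jAN_i+s_iAN_j}{P_jAN_i},\\
J_2&=\sum_{i\neq j}\frac{s_is_j}{p_ip_j}|P_iAP_j|^2,&
J_4&=-\sum_{i\neq j}\frac{2\gamma_j}{p_i}\ip{s_jAN_i+s_iAN_j}{N_i}.
\end{align*}
First, $J_1\leq|\sum_is_iAN_i/p_i|^2\leq G/p^2$.

For $J_2$, note that when $i\neq j$ we have $s_is_j\leq1/4$ and
\[
|P_iAP_j|^2\leq|B_iP_{V_j}|^2+|P_iAe_j|^2+|P_jAe_i|^2 .
\]
Since $\sum|B_i|^2\leq2\D$ by Lemma \ref{l:squares}, it follows that $J_2\leq(\D/2+2G)/p^2$.

For $J_3$ we have
\[
J_3\leq\frac1{p^2}\sum_{i\neq j}\Bigl(2s_j|P_jAN_i|^2+s_i|AN_j|^2+s_i|P_jAN_i|^2\Bigr)\leq\frac{4G}{p^2}.
\]

Finally, $|\ip{AN_i}{N_i}|\leq\sqrt{s_i}\,|AN_i|$ and $|\ip{AN_j}{N_i}|=|\ip{N_j}{AN_i}|\leq\sqrt{s_j}\,|P_jAN_i|$. The Cauchy--Schwarz inequality gives
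\begin{align*}
\sum_{i\neq j}s_j|\gamma_j|\sqrt{s_i}\,|AN_i|&\leq\sqrt G\sum_js_j\sqrt{1-s_j}\,|\gamma_j|\leq\sqrt{KG},\\
\sum_{i\neq j}s_i\sqrt{s_j}\,|\gamma_j|\,|P_jAN_i|&\leq\sqrt G\Bigl(\sum_{i\neq j}s_i^2s_j\gamma_j^2\Bigr)^{1/2}\leq\sqrt{KG}.
\end{align*}
Hence $J_4\leq4\sqrt{KG}/p$.

\emph{Step 3: integration.} Let $\mathsf g,\mathsf k,\mathsf d$ be the square roots of $\overline G,\overline K,\overline\D$, respectively. By Lemma \ref{l:analysis} i), $\dv W$ integrates to zero. Thus \eqref{e:step1a}, \eqref{e:step1b}, Step 2 and \eqref{e:compare} give
\begin{gather*}
\mathsf g\leq\mathsf k+\mathsf d+\frac{\mathsf g}p,\qquad\qquad \mathsf d^2\leq\frac{4(p+1)}{p^2}\,\mathsf g^2,\\
\mathsf k^2\leq\Bigl(\mathsf d+\frac{\mathsf g}p\Bigr)^2+\frac4p\,\mathsf k\,\mathsf g+\frac7{p^2}\,\mathsf g^2+\frac1{2p^2}\,\mathsf d^2 .
\end{gather*}
Since $p\geq29$, we have $\mathsf d\leq0.38\,\mathsf g$ and $\mathsf d+\mathsf g/p\leq0.415\,\mathsf g$. The third inequality then gives
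\[
\mathsf k^2\leq0.14\,\mathsf k\,\mathsf g+0.182\,\mathsf g^2,
\]
so that $\mathsf k\leq0.51\,\mathsf g$. The first one now reads $\mathsf g\leq0.925\,\mathsf g$. Therefore $\mathsf g=0$, and then $\mathsf d=0$.
\end{proof}

We can now assemble the proof of the main result.

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:models} it is enough to show that $A=0$. By Lemma \ref{l:dominant} we may assume that there is no dominant factor. When $r=2$ we order the factors so that $m_1\geq m_2$.

In case a), condition \eqref{e:dims} holds since $m_2-1\geq4$. In case c), the second factor would be dominant if $m_1>m_2$. Hence $m_1=m_2\geq3$, and \eqref{e:dims} holds again. Thus Lemma \ref{l:two} in cases a) and c), and Lemma \ref{l:many} in case b), show that $\D=0$ and $AN_i=0$ for all $i$. In all three cases every $m_i\geq3$.

By \eqref{e:derivatives} the functions $s_i$ are constant, and by Lemma \ref{l:squares} we have $w_i=0$ and $B_i=0$ everywhere. Suppose that $0<s_i<1$ for some $i$. Then $Ae_i=0$ and $\Pi e_i\neq0$, so $w_i=0$ implies $k_i=0$. Together with $B_i=0$ this gives $P_iA=0$, which contradicts the first identity in \eqref{e:lower}. Therefore every $s_i$ is $0$ or $1$, and the second identity in \eqref{e:lower} shows that $A=0$.
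\end{proof}

\begin{rmrk}
Zhou \cite{Z} proved the following for a closed orientable manifold of positive Ricci curvature, in any dimension. The Almgren--Pitts min-max hypersurface of the fundamental class, which is smooth away from a set of codimension at least seven, is either orientable, of multiplicity one and index one, or non-orientable and of multiplicity two. Our $M$ remains simply connected after such a set is removed, so only the first alternative occurs. By Convention \ref{conv}, Theorem \ref{t:main} applies. Under its hypotheses, the min-max hypersurface is therefore smooth and congruent to one of the $\Sigma_i$ satisfying \eqref{e:index one}.
\end{rmrk}

\begin{thebibliography}{MoR}

\bibitem[ACS]{ACS} Ambrozio, L., Carlotto, A., \& Sharp, B., \emph{Comparing the Morse index and the first Betti number of minimal hypersurfaces}, J. Differential Geom. \textbf{108} (2018), 379--410.

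\bibitem[Ch]{Ch} Chen, H., \emph{Minimal hypersurfaces in the product of two spheres with index one}, Calc. Var. Partial Differential Equations \textbf{60} (2021).

\bibitem[CG]{CG} Chodosh, O., \& Gianocca, M., \emph{Minimal hypersurfaces of Morse index one}, arXiv:2607.27444.

\bibitem[CRR]{CRR} do Carmo, M., Ritor\'e, M., \& Ros, A., \emph{Compact minimal hypersurfaces with index one in the real projective space}, Comment. Math. Helv. \textbf{75} (2000), 247--254.

\bibitem[E]{E} El Soufi, A., \emph{Applications harmoniques, immersions minimales et transformations conformes de la sph\`ere}, Compositio Math. \textbf{85} (1993), 281--298.

\bibitem[He]{He} Hersch, J., \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970), A1645--A1648.

\bibitem[LY]{LY} Li, P., \& Yau, S.-T., \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. \textbf{69} (1982), 269--291.

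\bibitem[MR]{MR} Mendes, R., \& Radeschi, M., \emph{Virtual immersions and minimal hypersurfaces in compact symmetric spaces}, Calc. Var. Partial Differential Equations \textbf{59} (2020), Paper No. 192.

\bibitem[MoR]{MoR} Morgan, F., \& Ritor\'e, M., \emph{Isoperimetric regions in cones}, Trans. Amer. Math. Soc. \textbf{354} (2002), 2327--2339.

\bibitem[Ro]{Ro} Ross, M., \emph{Schwarz' P and D surfaces are stable}, Differential Geom. Appl. \textbf{2} (1992), 179--195.

\bibitem[Si]{Si} Simons, J., \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. (2) \textbf{88} (1968), 62--105.

\bibitem[Sz]{Sz} Szeg\"o, G., \emph{Inequalities for certain eigenvalues of a membrane of given area}, J. Rational Mech. Anal. \textbf{3} (1954), 343--356.

\bibitem[TU]{TU} Torralbo, F., \& Urbano, F., \emph{On stable compact minimal submanifolds}, Proc. Amer. Math. Soc. \textbf{142} (2014), 651--658.

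\bibitem[U]{U} Urbano, F., \emph{On hypersurfaces of $\mathbb{S}^2\times\mathbb{S}^2$}, arXiv:1606.07595.

\bibitem[Z]{Z} Zhou, X., \emph{Min-max hypersurface in manifold of positive Ricci curvature}, J. Differential Geom. \textbf{105} (2017), 291--343.

\end{thebibliography}

\end{document}
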